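\documentclass{svjour3}
\usepackage{amsmath,amssymb}
\newcommand{\B}{{\sf B}}
\newcommand{\n}{\hat n}
\newcommand{\vac}{|{\rm vac}\rangle}
\begin{document}

\title{Multibit C$_k$NOT Rydberg gates with errors sublinear in $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Rydberg blockade gives direct access to NOT gates with $k$ control atoms, but existing estimates of their intrinsic error grow at least linearly with $k$. For blockade shift $\B$ and Rydberg lifetime $\tau$ we construct a sequence of weak global pulses, without ancillas, whose worst case error is $O(\sqrt k/(\B\tau)^{1-\eta})$ for any $\eta>0$. This is nearly optimal: every accurate gate with a bounded number of simultaneous Rydberg excitations has an error of order at least $\sqrt k/(\B\tau)$. A second sequence, which uses ancillas and multiple excitations, reaches $O(\log^2k/(\B\tau))$ in the limit of fast pulses.
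\end{abstract}

\section{Introduction}

Gates based on Rydberg blockade \cite{Jaksch,Lukin} are now the standard way of entangling neutral atom qubits \cite{Levine,Evered}. Their accuracy is ultimately limited by the finite interaction strength $\B$ and the finite Rydberg lifetime $\tau$. For two atoms this limit is known. Creating a maximally entangled pair costs an error of at least $(1+\pi/2)/(\B\tau)$ \cite{Doultsinos}, which sharpens an earlier bound \cite{Wesenberg}.

Much less is known for a NOT gate with $k$ controls (C$_k$NOT). A qubit circuit needs at least $2k+2$ CNOT gates for $k\ge2$ \cite{Shende}, so its accumulated error is of order $k/(\B\tau)$. Isenhower, Saffman and M\o lmer \cite{ISM} analyzed direct implementations with $2k+3$ or five pulses. With the same shift $\B$ for all pairs, the leading error of their sequential gate is
\begin{equation}
E\simeq\frac{3\pi^{2/3}}{2^{1/3}}\,\frac{k}{(\B\tau)^{2/3}} .
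\label{eq.ISM}
\end{equation}
Later proposals use optimized geometries \cite{Yu}, dark states \cite{Khazali}, or adiabatic pulses with a reversal of the sign of the interaction \cite{Delakouras}. They keep up to $k$ controls excited for a time of order $1/\B$ or longer, so their decay error remains linear in $k$.

A fully blockaded ensemble holds only one excitation. For perfect blockade, double adiabatic passage in such an ensemble gives a phase that does not depend on the atom number \cite{Beterov}, and this has been used to design gates on three and four atoms \cite{Pelegri}. Global pulses have also been optimized numerically for small registers \cite{Jandura,Evered}. At finite $\B$, however, virtual multiple excitations produce input dependent phases that grow with $k$. We know of no error bound for these schemes that controls the phases at large $k$.

In this paper we show that the phases can be removed to any order, which replaces Eq.~(\ref{eq.ISM}) by $E=O(\sqrt k/(\B\tau)^{1-\eta})$ for any $\eta>0$. The physical model is the one behind Eq.~(\ref{eq.ISM}): one Rydberg level, equal shifts, no ancillas, and Rabi frequencies far below $\B$. The bound holds for every input state. We also prove a lower bound which shows that $\sqrt k$ is optimal in the blockade regime, and we give a sequence outside that regime with $E=O(\log^2k/(\B\tau))$.

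The closest earlier results on scaling concern all-to-all Hamiltonians with freely programmable couplings and instantaneous local rotations. Using $O(k)$ ancillas, Yin \cite{Yin} obtains an approximate C$_k$NOT in time $k^{-1/2+\eta}$ with two-body terms, and in time $k^{-1+\eta}$ with many-body terms. With $O(k)$ atoms excited, these times would correspond to decay errors growing as $k^{1/2+\eta}$ and $k^\eta$. Shou et al.\ \cite{Shou} perform GHZ encoding with fidelity $1-o(1)$ in time $O(\log k/k)$ with two-body terms, which points toward polylogarithmic scaling in that setting. Our first sequence needs none of those resources. Our second needs ancillas and fast pulses, but it uses only a fixed interaction of one sign, and its coherent error can be made to vanish at every fixed $k$.

Section~\ref{sec.gates} defines the model and the two sequences. Their errors are bounded in Secs.~\ref{sec.global} and \ref{sec.count}. The lower bound is derived in Sec.~\ref{sec.lower}, and Sec.~\ref{sec.conclusion} discusses the scope of the results. Three technical estimates are proved in the Appendix.

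\section{Pulse sequences for C$_k$NOT}
\label{sec.gates}

There are $N=k+1$ data atoms with qubit states $|0\rangle,|1\rangle$ and a Rydberg state $|r\rangle$. With $\hbar=1$, $\n_i=|r\rangle\langle r|_i$ and $\n=\sum_i\n_i$, the Hamiltonian is
\begin{equation}
H=X-\Delta\,\n+V,\qquad
X=\sum_i\frac{\Omega_i}{2}|r\rangle\langle0|_i+{\rm h.c.},\qquad
V=\sum_{i<j}\B_{ij}\n_i\n_j .
\end{equation}
Unless stated otherwise $\B_{ij}=\B>0$. As in Eq.~(\ref{eq.ISM}), we neglect technical noise and off-resonant excitation of $|1\rangle$. Rotations between $|0\rangle$ and $|1\rangle$ are taken to be ideal.

Let $m$ be the number of data atoms in $|0\rangle$. Both sequences change the sign of the $m=0$ state relative to all others. This is a C$_k$Z gate, and two Hadamard gates on the target turn it into a C$_k$NOT.

Every spontaneous emission is counted as a failure. If $\tilde\psi$ evolves under $H-i\n/2\tau$ for the gate time $t_g$, and $\psi_{\rm id}$ is the ideal output, we define
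\[
E=\max\left(1-|\langle\psi_{\rm id}|\tilde\psi(t_g)\rangle|^2\right).
\]
The maximum runs over all inputs, including superpositions. An average would be too forgiving, since the identity agrees with C$_k$NOT on all but a fraction $2^{-k}$ of the basis states. Let $\psi$ evolve under $H$ alone. We show in the Appendix that
\begin{equation}
E\le\frac{T_R}{\tau}+2\delta,\qquad
T_R=\max\int_0^{t_g}\!\langle\psi|\n|\psi\rangle\,dt,\qquad
\delta=\max\|\psi(t_g)-\psi_{\rm id}\| ,
\label{eq.split}
\end{equation}
where an input independent phase may be absorbed into $\psi_{\rm id}$.

The {\it global sequence} drives all atoms with the same $\Omega(t)$. Choose a small number $\epsilon$ and put
\[
J=\lceil\log_2\sqrt N\rceil,\qquad \Delta_0=\epsilon\B,\qquad\Omega_0=2^{-J}\Delta_0 .
\]
A sweep moves $(\Omega,\Delta)$ along straight segments through the points
\begin{gather*}
(0,-\Delta_0),\ (\Omega_0,-\Delta_0),\ (\Omega_0,-\Delta_0/2),\ \ldots,\ (\Omega_0,-\Omega_0),\ (\Omega_0,0),\\
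(\Omega_0,\Omega_0),\ (\Omega_0,2\Omega_0),\ \ldots,\ (\Omega_0,\Delta_0),\ (0,\Delta_0).
\end{gather*}
The detuning is halved at each step on the way in and doubled on the way out. Each of the $2J+4$ segments takes a time $T_s=1/(\epsilon\Omega_0)$. It is traversed with a fixed smooth monotone profile $f(s)$, $0\le s\le1$, which vanishes near $s=0$ and obeys $f(1-s)=1-f(s)$. A sweep thus lasts
\begin{equation}
t_{\rm sw}=\frac{(2J+4)2^J}{\epsilon^2\B}=O\!\left(\frac{\sqrt N\ln N}{\epsilon^2\B}\right).
\label{eq.tsw}
\end{equation}
The gate consists of two sweeps, the second with $\Omega\to e^{i\chi}\Omega$, followed by a fixed number of compensation pulses. Pulse $l$ has constant detuning $\kappa_l\B$ with $0<|\kappa_l|<1/4$. Its Rabi frequency rises to $\Omega_0$ with profile $f$ in a time $1/(\epsilon\B)$, stays there for a time $T_l$, and falls in the same way. The values of $\chi$, $\kappa_l$ and $T_l$ are chosen below.

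The {\it counting sequence} uses individually addressed $\pi$ pulses that are fast enough to overcome the blockade. It writes $m$ into a register of $L=\lceil\log_2(k+2)\rceil$ ancillas, applies the required phase to that register, and erases it. At most $k$ further ancillas serve to enhance the interaction.

\section{Error bounds for the global sequence}
\label{sec.global}

Fix an even order $p=2d\ge2$. In this section $C$ denotes constants that depend only on $p$ and $f$, and $\epsilon\le1/24$ is assumed to be below a threshold that depends only on $p$ and $f$. Atoms in $|1\rangle$ are spectators, so different basis inputs stay in orthogonal subspaces and can be treated separately. Nothing happens for $m=0$. For $m\ge1$ we write $\vac$ for the input, which has no Rydberg excitation, and define the collective coupling
\[
g=\sqrt m\,|\Omega|/2\le\epsilon\B/2 .
\]

\subsection{Intrinsic errors}

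We bound three contributions: a) incomplete transfer during a sweep, b) phases that depend on $m$, and c) spontaneous emission.

For a), let $U$ be the propagator of one sweep and $\Pi_1$ the projector on singly excited states. On each segment the controls change by an amount comparable to or smaller than the relevant gap, and $T_s$ exceeds the inverse gap by a factor of order at least $1/\epsilon$. The Appendix shows that
\begin{equation}
\|(1-\Pi_1)U\vac\|\le CJ\epsilon^p
\label{eq.transfer}
\end{equation}
for all $1\le m\le N$ and any couplings $\B_{ij}\ge\B$.

For b), we use units with $\B=1$. With equal couplings the motion stays on the ladder of symmetric states $|n\rangle$ with $n$ excitations. The ladder has diagonal elements $n(n-1)/2-\Delta n$ and couplings
\begin{equation}
\langle n+1|H|n\rangle=\frac{\Omega}{\Omega_0}\sqrt{(n+1)(u-ny)},\qquad
u=\frac{m\Omega_0^2}{4},\qquad y=\frac{\Omega_0^2}{4}.
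\label{eq.ladder}
\end{equation}
The input enters only through $u$. In the Appendix we eliminate the levels $n\ge2$ through order $\epsilon^p$. Up to an error $Ct_{\rm sw}\epsilon^{p+1}$, a sweep acts on the levels $n=0,1$ as a unitary matrix $\cal U$ generated by a Hermitian $2\times2$ matrix $D(t)$. The diagonal elements of $D$ are polynomials in $u$ of degree at most $d$, with coefficients bounded by $C$. Hence
\begin{equation}
\det{\cal U}=e^{-i\Phi(u)},\qquad
\Phi(u)=\int{\rm tr}\,D\,dt=\sum_{q=0}^d\Phi_qu^q,\qquad|\Phi_q|\le Ct_{\rm sw}.
\end{equation}

By Eq.~(\ref{eq.transfer}) and $t_{\rm sw}\ge J/\epsilon^2$, we have $|{\cal U}_{00}|=|{\cal U}_{11}|\le Ct_{\rm sw}\epsilon^{p+1}$. To this accuracy the two sweeps multiply $\vac$ by
\[
e^{-i\chi}\,{\cal U}_{01}{\cal U}_{10}\simeq-e^{-i\chi}\det{\cal U}.
\]
All other dependence of $\cal U$ on $m$ drops out. With $\chi=-\Phi_0$ the two sweeps therefore give
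\begin{equation}
\vac\to-\exp\Big(-i\sum_{q=1}^d\Phi_qu^q\Big)\vac+O(t_{\rm sw}\epsilon^{p+1}).
\label{eq.double}
\end{equation}
The minus sign is the gate. The polynomial is the effect of finite blockade. Its leading term is the light shift familiar from two-atom gates \cite{Levine}. It is linear in $m$ and could be removed by single qubit phases, but the higher terms cannot.

The compensation pulses cancel the whole polynomial. For these pulses the same elimination applies to all levels $n\ge1$. Up to an error $C(T_l+1/\epsilon)\epsilon^{p+1}$, pulse $l$ multiplies $\vac$ by
\begin{equation}
\exp\Big(-i\sum_{q=1}^d\big[T_l\,c_q(\kappa_l,y)+r_{lq}\big]u^q\Big).
\label{eq.comp}
\end{equation}
Here $r_{lq}$ comes from the ramps, is independent of $T_l$, and obeys $|r_{lq}|\le C/\epsilon$. The coefficients $c_q$ are polynomials in $y$. The constants may depend on the $\kappa_l$, which will be fixed by $p$ alone.

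Since durations cannot be negative, we must show that the vectors ${\bf c}=(c_1,\ldots,c_d)$ span $\mathbb R^d$ with nonnegative weights. At $y=0$ the $c_q$ are the Taylor coefficients of the eigenvalue $e(u)$ that emerges from $n=0$ on a ladder with squared couplings $(n+1)u$. The continued fraction for this eigenvalue can be written as
\[
e\,(e+\kappa-uw)=u,\qquad w=\frac{2}{e-1+2\kappa-\cdots},
\]
where the finite continued fraction $w$ is analytic near $e=u=\kappa=0$. Substituting $u=\kappa^2v$ and $e=\kappa\varphi$ gives $\varphi(\varphi+1-\kappa vw)=v$. By the implicit function theorem $\varphi$ is analytic in $(v,\kappa)$ near the origin. At $\kappa=0$ it equals $(\sqrt{1+4v}-1)/2$. Comparing coefficients of $v^q$, we find
\begin{equation}
\lim_{\kappa\to0}\kappa^{2q-1}c_q(\kappa,0)=\frac{(-1)^{q-1}}{q}\binom{2q-2}{q-1}\ne0 .
\label{eq.poles}
\end{equation}

Take any unit vector ${\bf a}\in\mathbb R^d$, and let $q$ be the index of its last nonzero component. By Eq.~(\ref{eq.poles}), ${\bf a}\cdot{\bf c}(\kappa,0)$ has a pole of odd order $2q-1$ at $\kappa=0$. It is therefore positive for some $0<|\kappa|<1/4$. The open sets $\{{\bf a}:{\bf a}\cdot{\bf c}(\kappa,0)>0\}$ thus cover the unit sphere. By compactness there are finitely many $\kappa_l$ and a number $\rho>0$, all depending only on $p$, such that
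\[
\max_l\,{\bf a}\cdot{\bf c}(\kappa_l,0)\ge2\rho\qquad\mbox{for every unit vector }{\bf a}.
\]
Because $y\le\epsilon^2/4$, the same maximum for ${\bf c}(\kappa_l,y)$ is at least $\rho$ when $\epsilon$ is small. The convex hull of these vectors then contains the ball of radius $\rho$. Every ${\bf b}\in\mathbb R^d$ can consequently be written as
\[
{\bf b}=\sum_lT_l\,{\bf c}(\kappa_l,y),\qquad T_l\ge0,\qquad\sum_lT_l\le|{\bf b}|/\rho .
\]
We choose $b_q=-\Phi_q-\sum_lr_{lq}$. Finding the $T_l$ is then a linear program whose size does not depend on $k$. The phases in Eqs.~(\ref{eq.double}) and (\ref{eq.comp}) cancel for all $m$ at once. Restoring units,
\begin{equation}
t_g\le Ct_{\rm sw},\qquad\delta\le C\,\B t_{\rm sw}\,\epsilon^{p+1}.
\label{eq.delta}
\end{equation}

For c), we need a bound on the number of excitations. On states with $n$ excitations the collective raising and lowering operators have norms at most $\sqrt{m(n+1)}$. Thus
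\begin{equation}
\|X\psi\|\le2g\|\sqrt{\n+1}\,\psi\|,\qquad|\langle X\rangle|\le2g\langle\n+1\rangle .
\label{eq.X}
\end{equation}
Since $V\ge\B\n(\n-1)/2$, $|\Delta|\le\B/4$ and $2g\le\B/24$, the operator $Q=H+2\B$ satisfies $Q\ge\B(\n+1)^2/8$.

Including decay, $d\langle Q\rangle/dt=\langle\dot H\rangle-{\rm Re}\langle\n Q\rangle/\tau$. The diagonal part of $\n Q$ is nonnegative, and $|\langle\n X\rangle|\le\epsilon\B\langle(\n+1)^2\rangle$. Therefore
\[
\frac{d\langle Q\rangle}{dt}\le8\left(\frac{|\dot\Delta|+2|\dot g|}{\B}+\frac{\epsilon}{\tau}\right)\langle Q\rangle .
\]
The total variation of $\Delta$ and $g$ over the sequence is at most $C\B$, where detuning jumps between pulses count as fast ramps. Integrating from $\langle Q\rangle=2\B$ gives
\begin{equation}
\langle(\n+1)^2\rangle\le C
\label{eq.moment}
\end{equation}
at all times, both without decay and with decay when $t_g\le\tau$. In particular $T_R\le Ct_g$.

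Inserting these results in Eq.~(\ref{eq.split}) and using Eq.~(\ref{eq.tsw}), the total error is
\begin{equation}
E\le C\,\frac{\sqrt N\ln N}{\epsilon^2}\left(\frac1{\B\tau}+\epsilon^{p+1}\right).
\label{eq.total}
\end{equation}
Given $0<\eta<1$, take $p+1\ge3/\eta$ and balance the two terms with $\epsilon=(\B\tau)^{-1/(p+1)}$. We may assume that $\B\tau$ is large and that $k\le(\B\tau)^2$, since otherwise the following bound holds trivially with a suitable constant. Then $\ln N\le C/\epsilon$, and we obtain, for all $k$ and $\B\tau$,
\begin{equation}
E\le C_\eta\,\frac{\sqrt k}{(\B\tau)^{1-\eta}} .
\label{eq.main}
\end{equation}
Both $C_\eta$ and the number of pulses depend only on $\eta$, once $f$ is fixed. The Rabi frequency never exceeds $\epsilon\B/\sqrt N$.

At a fixed error, Eq.~(\ref{eq.ISM}) allows $k\sim(\B\tau)^{2/3}$ controls and the best linear scaling allows $k\sim\B\tau$. Equation (\ref{eq.main}) allows $k\sim(\B\tau)^{2-2\eta}$. More generally, if $k$ grows as any fixed positive power of $\B\tau$, then Eq.~(\ref{eq.main}) with small enough $\eta$ improves on $k/(\B\tau)$ by a power of $k$.

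\subsection{Unequal couplings in a lattice}
\label{sec.lattice}

In a lattice the $\B_{ij}$ differ, and the phases depend on which atoms are in $|0\rangle$. The compensation pulses then no longer suffice. Equation (\ref{eq.main}) nevertheless holds for arbitrary, even unknown, $\B_{ij}\ge\B$ if $V$ can be changed to $-V$ once, without error. Delakouras et al.\ \cite{Delakouras} use such a reversal, made by transfer to a second Rydberg level, for gates on a star graph. We apply their echo to the fully blockaded register.

Perform two sweeps with $\chi=0$, reverse $V$ between them, and omit the compensation pulses. Let ${\cal P}=(-1)^{\n}$. By the symmetry of the sweep, the second Hamiltonian is $-{\cal P}H(t_{\rm sw}-t){\cal P}$, and its propagator is ${\cal P}U^\dagger{\cal P}$. Equation (\ref{eq.transfer}) gives
\[
{\cal P}U^\dagger{\cal P}U\vac=-\vac+O(J\epsilon^p)
\]
for every input with $m\ge1$. The proof of Eq.~(\ref{eq.moment}) used only $\B_{ij}\ge\B$, and it applies to the second sweep with $Q=-H+2\B$. Equations (\ref{eq.total}) and (\ref{eq.main}) follow, with $\B$ now the weakest coupling in the array.

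\section{Error bounds for the counting sequence}
\label{sec.count}

We return to equal couplings of one sign, and first take the $\pi$ pulses to be instantaneous. For a set $A$ of atoms let $Z_A=\frac12\sum_{i\in A}\sigma_i^z$, where $\sigma^z=|0\rangle\langle0|-|1\rangle\langle1|$.

Excite the atoms of $A$ from $|0\rangle$ to $|r\rangle$, wait for a time $\theta/2\B$, and invert the excitation. Then flip all qubits in $A$, repeat these steps, and flip the qubits back. The two waiting periods have $|A|/2\pm Z_A$ excited atoms. Up to a global phase the result is a one-axis twist \cite{Kitagawa},
\begin{equation}
\exp(-i\theta Z_A^2/2),\qquad\mbox{with integrated Rydberg population }\ \frac{\theta|A|}{2\B}.
\label{eq.twist}
\end{equation}
We call this population the cost. It is the same for every state. Ground state rotations give twists about other axes, but only $\theta>0$ is available. On two atoms, Eq.~(\ref{eq.twist}) and single qubit gates give a controlled phase of either sign at cost $|\theta|/\B$. A CNOT therefore costs $\pi/\B$.

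The main step doubles a repetition code at a cost independent of its size. Growing a GHZ state by using all of its atoms as controls is an idea from \cite{Eldredge}. Here the interactions among the newly added atoms must also be removed. We do so by averaging over three axes, as in multiple pulse NMR \cite{WHH}.

Let block $c$ hold $M$ atoms in $|b\rangle^{\otimes M}$ with $b\in\{0,1\}$. Let block $t$ hold $M$ atoms in a permutation symmetric state. Twist $c\cup t$ about $z$, then $t$ about $x$, then $t$ about $y$, each by $\theta/R$, and repeat $R$ times. For $\theta=\pi/M$, the Trotter formula shows that the product is within $O(M^2/R)$ of
\[
\exp\left[-\tfrac{i\theta}{2}\left(Z_c^2+2Z_cZ_t+{\bf S}_t^2\right)\right],
\]
where ${\bf S}_t$ is the total spin of $t$. Both $Z_c^2$ and ${\bf S}_t^2$ are constant on the states considered. Since $Z_c=M(\frac12-b)$, the remaining factor is $e^{-i\pi Z_t/2}e^{i\pi bZ_t}$. Up to single qubit phases, this applies $\sigma^z$ to every atom of $t$ when $b=1$.

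With Hadamard gates on $t$ we obtain the map $|b\rangle^{\otimes M}|0\rangle^{\otimes M}\leftrightarrow|b\rangle^{\otimes2M}$, in either direction. Its cost is $\theta(2M+M+M)/2\B=2\pi/\B$.

We now find $m$ by phase estimation with fanned out controls, following the counting method of \cite{Hoyer}. Prepare the $L$ register qubits $b_0,\ldots,b_{L-1}$ in $|+\rangle$. For each $j$ in turn, expand $b_j$ to a block of $2^j$ atoms by $j$ doublings. Twist this block together with the data atoms by $\theta_0=2\pi/2^L$, and contract the block again. The same $2^{L-1}-1\le k$ ancillas serve for all $j$.

The block has $Z=2^j(\frac12-b_j)$ and the data have $Z=m-N/2$. Up to single qubit phases, which we remove, the twist gives the factor
\begin{equation}
\exp\left(i\theta_02^jb_jm\right)\exp\left[-i\theta_0(m-N/2)^2/2\right].
\label{eq.kick}
\end{equation}
Since $m<2^L$, an inverse Fourier transform leaves exactly $m$ in the register.

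Next we change the sign if the register is zero. This takes $L-2$ Toffoli gates into idle ancillas, one CZ gate, and the inverse Toffoli gates. Their relative phases cancel, so the Toffoli construction with three CNOTs \cite{Barenco} is sufficient. The count is $6L-11$ two-qubit gates.

Finally we erase the register by undoing the Fourier transform and the phase estimation. Flipping a block before and after its twist conjugates the first factor in Eq.~(\ref{eq.kick}), but leaves the second unchanged. The $2L$ twists thus leave the phase $\exp[-iL\theta_0(m-N/2)^2]$ on the data. We cancel it while the register holds $m$. The exponent is quadratic in the register bits, so $L(L-1)/2$ controlled phases are enough.

In units of $\pi/\B$ the costs are at most
\[
\begin{array}{ll}
\mbox{expanding and contracting blocks}\quad&4\cdot2\sum_jj=4L(L-1),\\
\mbox{twists with the data}&2\sum_j(N+2^j)/2^L\le2(L+1),\\
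\mbox{two Fourier transforms}&2(L-1),\\
\mbox{sign change}&6L-11,\\
\mbox{phase correction}&L(L-1)/2 .
\end{array}
\]
Their sum is $(9L^2+11L-22)/2$.

At finite Rabi frequency there are $O(RL^2)$ layers of $\pi$ pulses. Each has an error of at most $\pi\|V\|/\Omega=O(k^2\B/\Omega)$. The Trotter errors add up to $O(k^2L^2/R)$. For $\Omega\ge\B$ and $R=\lceil\sqrt{\Omega/\B}\rceil$, the state therefore deviates from the ideal one by $O(k^2L^2\sqrt{\B/\Omega})$. The pulse errors and pulse durations change $\B T_R$ by $O(k^3L^4\sqrt{\B/\Omega})$, because there are $O(k)$ atoms and the waiting periods total $O(L^2/\B)$. For $\B\tau\ge1$, Eq.~(\ref{eq.split}) gives
\begin{equation}
E\le\frac{\pi\,(9L^2+11L-22)}{2\,\B\tau}+O\!\left(k^3L^4\sqrt{\B/\Omega}\right),\qquad L=\lceil\log_2(k+2)\rceil .
\label{eq.log}
\end{equation}

Table~\ref{tab} evaluates the limit $\Omega\to\infty$ for the Cs $150s$ parameters of \cite{ISM}. For every $k\ge200$ the bound lies below the summed error of $2k+2$ two-qubit gates that each operate at the limit of \cite{Doultsinos}.

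\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
&$k=50$&$250$&$1000$&$4000$\\
\hline
Sequential gate, Eq.~(\ref{eq.ISM})&.061&.31&$>1$&$>1$\\
Circuit, $(2k+2)(1+\pi/2)/\B\tau$&.0010&.0048&.019&.077\\
Counting sequence, Eq.~(\ref{eq.log})&.0022&.0038&.0058&.0083\\
\hline
\end{tabular}
\caption{Values of the closed error formulas for equal couplings $\B/2\pi=52$ MHz and $\tau=820~\mu$s. The last row assumes instantaneous pulses. It describes what the interaction permits and is not a prediction for a Cs array.}
\label{tab}
\end{table}

\section{Lower bound on the error}
\label{sec.lower}

We now consider an arbitrary protocol. Each atom has one Rydberg level and any number of stable levels. We allow any single atom Hamiltonians, any number of ancillas, and time dependent couplings of either sign with $|\B_{ij}(t)|\le\B$. Define
\[
\tilde T=\max\int_0^{t_g}\langle\tilde\psi|\n|\tilde\psi\rangle\,dt,\qquad
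K=\max\int_0^{t_g}\langle\tilde\psi|\n^2|\tilde\psi\rangle\,dt,\qquad\nu=K/\tilde T,
\]
with maxima over basis inputs. The ratio $\nu$ measures multiple excitation. It is at most $n_{\max}$ if no more than $n_{\max}$ atoms are ever excited together. The loss of norm implies $\tilde T\le E\tau$.

As in the hybrid argument for quantum search \cite{BBBV}, we look for a control atom that is rarely excited. Start the target in $|0\rangle$. Let $\alpha$ be the input with all controls in $|1\rangle$, and $\beta$ the input with all controls in $|0\rangle$. Let $T_i^\alpha$ and $T_i^\beta$ be the integrated Rydberg populations of control $i$ for these inputs. Their sum over $i$ is at most $2\tilde T$, so for some $i$
\begin{equation}
\sqrt{T_i^\alpha}+\sqrt{T_i^\beta}\le2\sqrt{\tilde T/k}.
\label{eq.rare}
\end{equation}
Let $\alpha'$ and $\beta'$ be the same inputs with this control flipped. Take two copies of the system, let $\cal S$ exchange atom $i$ between them, and define
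\[
\Psi=\tilde\psi_\alpha\otimes\tilde\psi_\beta,\qquad
\Psi'=\tilde\psi_{\alpha'}\otimes\tilde\psi_{\beta'},\qquad
{\cal A}(t)=\langle\Psi'|{\cal S}|\Psi\rangle .
\]

Initially ${\cal A}=1$. At the end the target of the first copy should be in $|1\rangle$ for $\Psi$ and in $|0\rangle$ for $\Psi'$. The projector $\Lambda$ on its state $|1\rangle$ commutes with $\cal S$, so
\[
|{\cal A}(t_g)|\le\|\Lambda\Psi'\|+\|(1-\Lambda)\Psi\|\le2\sqrt E .
\]

In the Hamiltonian of the two copies, only the interaction $\n_iF$ with $F=\sum_{j\ne i}\B_{ij}\n_j$ fails to commute with $\cal S$. Labeling the copies by superscripts, we find
\[
\dot{\cal A}=-i\langle\Psi'|(F^{(1)}-F^{(2)})\,{\cal S}\,(\n_i^{(1)}-\n_i^{(2)})|\Psi\rangle
-\frac1\tau\langle\Psi'|(\n^{(1)}+\n^{(2)})\,{\cal S}|\Psi\rangle .
\]
Since $\|F\psi\|\le\B\|\n\psi\|$, the first term has modulus at most
\[
\B\left(\|\n\tilde\psi_{\alpha'}\|+\|\n\tilde\psi_{\beta'}\|\right)\left(\|\n_i\tilde\psi_\alpha\|+\|\n_i\tilde\psi_\beta\|\right).
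\]
By the Cauchy--Schwarz inequality and Eq.~(\ref{eq.rare}), its integral is at most $4\B\sqrt{K\tilde T/k}$. In the second term $\n^{(1)}+\n^{(2)}$ commutes with $\cal S$, and the same inequality bounds the integral by $2\tilde T/\tau\le2E$. Altogether
\[
1-2\sqrt E-2E\le4\B\sqrt{K\tilde T/k}.
\]
For $E\le0.01$ the left side exceeds $3/4$. Every C$_k$NOT gate with $E\le0.01$ therefore satisfies
\begin{equation}
E\ge\frac{3}{16}\,\frac{\sqrt{k/\nu}}{\B\tau}.
\label{eq.lower}
\end{equation}

The global sequence has bounded $\nu$ in the regime of small error, $t_g\ll\tau$. Indeed $K\le Ct_g$ by Eq.~(\ref{eq.moment}). Also $\tilde T\ge t_g/C$, because for $m=1$ the atom follows a state with Rydberg population at least $1/2$ throughout the second half of the first sweep. For equal couplings, Eq.~(\ref{eq.main}) is thus optimal among gates with bounded $\nu$, up to the factor $C_\eta(\B\tau)^\eta$.

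The counting sequence has $\nu=O(k)$, and in the fast pulse limit it is within $O(\log^2k)$ of Eq.~(\ref{eq.lower}). Conversely, any gate with $E\B\tau$ polylogarithmic in $k$ must have $\nu$ of order $k$ or larger, up to logarithms.

\section{Conclusion}
\label{sec.conclusion}

The intrinsic error of a Rydberg C$_k$NOT gate need not be proportional to $k$. With equal couplings and bounded multiple excitation, the best achievable error lies between constant multiples of $\sqrt k/(\B\tau)$ and $\sqrt k/(\B\tau)^{1-\eta}$. The upper bound needs only two global sweeps and a fixed number of detuned pulses. It extends to arbitrary couplings $\B_{ij}\ge\B$ if their sign can be reversed once. With ancillas and fast pulses the error falls to $O(\log^2k/(\B\tau))$.

These results improve the scaling at fixed $\B$ and $\tau$. They do not give a lower error for a specific alkali array with a few tens of controls, for which errors below $1\%$ at $k=20$ have been predicted \cite{Khazali}. We have not evaluated $C_\eta$, and it may be large. The Rabi frequencies that make the last term of Eq.~(\ref{eq.log}) small are far beyond experimental reach, and coupling to other atomic levels would matter at such powers. In a real array the weakest coupling also decreases with $k$, while circuits can exploit the stronger couplings between neighbors.

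Two questions remain within the model. One is whether the factor $(\B\tau)^\eta$ can be reduced to a logarithm or removed. The other is whether an error of order $1/(\B\tau)$, independent of $k$, is possible when multiple excitation is unrestricted.

\section{Appendix}

\subsection*{Separation of decay and coherent errors}

To prove Eq.~(\ref{eq.split}), fix an input and put $I={\rm Re}\int\langle\psi|\n|\tilde\psi\rangle dt$ and $\tilde I=\int\langle\tilde\psi|\n|\tilde\psi\rangle dt$. At the final time the equations of motion give
\[
{\rm Re}\langle\psi|\tilde\psi\rangle=1-I/2\tau,\qquad\|\tilde\psi\|^2=1-\tilde I/\tau .
\]
Thus $\|\psi-\tilde\psi\|^2=(I-\tilde I)/\tau$, which implies $\tilde I\le I$. The Cauchy--Schwarz inequality gives $I^2\le T_R\tilde I\le T_RI$, so $I\le T_R$. Hence $|\langle\psi_{\rm id}|\tilde\psi\rangle|\ge1-T_R/2\tau-\delta$, and Eq.~(\ref{eq.split}) follows.

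\subsection*{Adiabatic transfer}

Here we prove Eq.~(\ref{eq.transfer}) for arbitrary $\B_{ij}\ge\B$, working in the full state space of the $m$ driven atoms.

We first locate the spectrum. The block of $H$ with $\n\le1$ has eigenvalues $-\Delta/2\pm\sqrt{\Delta^2/4+g^2}$, and $-\Delta$ with multiplicity $m-1$. By Eq.~(\ref{eq.X}) the block with $\n\ge2$ is at least $(1-6\epsilon)\B\ge3\B/4$. The coupling between the blocks has norm at most $\sqrt2g$. On a state with components $\phi_1,\phi_2$ in the two blocks, its expectation is therefore at least
\[
-\frac{8g^2}{\B}\|\phi_1\|^2-\frac{\B}{4}\|\phi_2\|^2 .
\]
By the min-max principle, each of the lowest $m+1$ eigenvalues of $H$ lies below the corresponding eigenvalue of the first block by at most $8g^2/\B\le4\epsilon g$. These eigenvalues form a band inside $[-\B/12,\B/12]$, and all others are at least $\B/2$. For $\Delta\le0$ the lowest level of the band is separated from all other levels by at least $\frac12\max(|\Delta|,g)$. For $\Delta\ge0$ the same holds for the highest level of the band.

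On one segment write $H(s)=H(0)+f(s)W$, and let $\gamma$ be the minimum of $\max(|\Delta|,g)$ over the segment. For the amplitude ramps, the halving and doubling steps, and the two central steps alike,
\[
\gamma T_s\ge\frac1{2\epsilon},\qquad\|W\psi\|\le2\gamma\|(\n+1)\psi\| .
\]
We also have $n+1\le n(n-1)/2+2$ for integers $n\ge0$, and $\|(H-V)\psi\|\le2\epsilon\B\|(\n+1)\psi\|$. These give
\[
\|(\n+1)\psi\|\le2\|H\psi\|/\B+4\|\psi\| .
\]

Let $P(s)$ project on the whole band or on its isolated level. Enclose the band by the circle $|z|=\B/4$, or the level by a circle of radius $\gamma/4$. On this contour $G=(H-z)^{-1}$ obeys $\|G\|\le4/\gamma$, and the contour length times $\max\|G\|$ is at most $C$. The last two displays give $\|WG\|\le C$. Since $G'=-f'GWG$, it follows that $\|\partial_s^lG\|\le C_l\|G\|$ and $\|\partial_s^lP\|\le C_l$. None of these constants depends on $m$, $N$ or the $\B_{ij}$.

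We use the following identity of Nenciu \cite{Nenciu}, valid for any smooth Hermitian family $H(s)$ with an isolated spectral projector $P(s)$. Define $P_0=P$ and
\[
P_j=\frac1{2\pi}\oint G\,[P,P_{j-1}']\,G\,dz+\Sigma_j-2P\Sigma_jP,\qquad
\Sigma_j=\sum_{l=1}^{j-1}P_lP_{j-l},
\]
with the contour taken counterclockwise. Then $iP_j'=[H,P_{j+1}]$ for all $j\ge0$.

By induction our bounds give $\|\partial_s^lP_j\|\le C_{l,j}\gamma^{-j}$. For $j\ge1$ the $P_j$ vanish near the ends of the segment, where $H$ is constant. The sum $\bar P=\sum_{j=0}^pT_s^{-j}P_j$ satisfies
\[
i\bar P'-T_s[H,\bar P]=iT_s^{-p}P_p' .
\]
The propagator of the segment therefore carries $P(0)$ to $P(1)$ with an error of at most $C(\gamma T_s)^{-p}\le C\epsilon^p$. At intermediate times $\bar P-P=O(\epsilon)$.

We apply this result three times. At the start of the sweep $\vac$ is the lowest level, so it evolves into the lowest level at $\Delta=0$. At the end $\vac$ is the highest level of the band, so it evolves backward into the highest level of the band at $\Delta=0$. These two levels are orthogonal, which gives $|\langle{\rm vac}|U\vac|\le CJ\epsilon^p$. Finally, at both ends the band is exactly the subspace $\n\le1$, so the component of $U\vac$ with $\n\ge2$ has norm at most $CJ\epsilon^p$. This proves Eq.~(\ref{eq.transfer}).

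\subsection*{Elimination of multiple excitations}

Set $\B=1$ and truncate the ladder (\ref{eq.ladder}) to $0\le n\le p+1$. If $m<p+1$, pad it with uncoupled levels. Write $H=H_0+Y(t)$, where $H_0$ is constant and diagonal with entries $h_n$. For a sweep take $h_n=n(n-1)/2$. For a compensation pulse take $h_n=n(n-1)/2-\kappa n$.

Let $\Pi$ project on the kernel of $H_0$. The kernel consists of $n=0,1$ for a sweep and of $n=0$ for a compensation pulse. In both cases $Y$ is tridiagonal and $\|\partial_t^jY\|\le C_j\epsilon^{j+1}$. We count $\partial_t^jY$ as having order $j+1$.

Make a time dependent Schrieffer--Wolff transformation \cite{SW}, $\psi=e^S\xi$, with $S=\sum_{j=1}^pS_j$ and $S_j$ anti-Hermitian of order $j$. The Hamiltonian for $\xi$ is $e^{-S}He^S-ie^{-S}\partial_te^S$. Its part of order $j$ has the form $[H_0,S_j]+F_j$, where $F_j$ is Hermitian and involves only $Y,S_1,\ldots,S_{j-1}$ and their derivatives. Choose
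\[
(S_j)_{ab}=-\frac{(F_j)_{ab}}{h_a-h_b}
\]
when exactly one of the levels $a,b$ belongs to the kernel, and zero otherwise. The new Hamiltonian commutes with $\Pi$ up to a remainder of norm $C\epsilon^{p+1}$. Its block on the kernel is $D=\Pi\sum_{j\le p}F_j\Pi$.

Every term of $S$ contains an off-diagonal element of $Y$ or of a derivative of $Y$. Hence $S=0$ at both ends of each pulse. Moreover, $S_j$ connects levels at most $j$ apart. If $\xi$ evolves under $D$, then $e^S\xi$ has amplitude $O(\epsilon^p)$ on level $p+1$, and the omitted coupling to level $p+2$ contributes $O(\epsilon^{p+1})$. Thus $e^S\xi$ solves the untruncated Schr\"odinger equation with a residual of at most $C\epsilon^{p+1}$. By unitarity the error after a pulse of length $t$ is at most $Ct\epsilon^{p+1}$.

Each diagonal element of $D$ is a sum over closed walks on the ladder with at most $p$ steps. A closed walk crosses every link an even number of times, so the square roots in Eq.~(\ref{eq.ladder}) occur in pairs. The element is therefore a polynomial in $u$ and $y$ of degree at most $d$. Its coefficients are built from $\Omega/\Omega_0$, $\Delta$, their derivatives and the fixed energy denominators. They are bounded by $C$ and do not depend on $m$.

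The same polynomial is valid for $1\le m\le p$, because any walk that reaches a padding level contains the factor $u-my=0$. For a compensation pulse $Y$ has no diagonal part, so every term contains the factor $u$ from the lowest link. On the flat part of that pulse $S$ is constant, and $D$ agrees through order $p$ with the perturbation series of the eigenvalue emerging from $n=0$. This establishes Eq.~(\ref{eq.comp}) and the identification of $c_q(\kappa,0)$ used in Eq.~(\ref{eq.poles}).

\end{document}
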